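# The exact continuity condition for partially observable risk-sensitive Markov decision processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bäuerle and Rieder solved partially observable Markov decision processes with an expected-utility criterion, assuming a bounded continuous transition density. We replace this assumption by a condition that compares two hidden states under the same action. It is strictly weaker than the semi-uniform Feller condition of Feinberg, Kasyanov and Zgurovsky. Under it we obtain value iteration and optimal policies for finite and infinite horizons, allowing unbounded semicontinuous costs, noncompact action sets and discontinuous utilities. We also prove a converse: once a side bet is allowed, the condition is necessary for every continuous, strictly increasing utility that is neither affine nor exponential. Finally, we obtain optimal policies for law-invariant risk criteria under constraints.

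## 1. The problem and previous results

A Borel space is a Borel subset of a Polish space. The set $\mathcal P(E)$ of probability measures carries the weak topology, $\|\cdot\|$ is the total variation norm, and lsc means lower semicontinuous.

### The model

The observed state, hidden state and action lie in Borel spaces $E_X$, $E_Y$ and $A$. The feasible set $D\subset E_X\times A$ is Borel, has sections $D(x)$, and contains the graph of a Borel map. The next state is drawn from a Borel kernel $Q(dx',dy'|x,y,a)$. A policy chooses $A_n\in D(X_n)$, possibly at random, from the history $H_n=(X_0,A_0,\dots,X_n)$.

Fix a cost $c\ge0$, a utility $U$ and $\beta>0$. An initial condition is a point
$$e=(x,\mu,z)\in\mathcal E:=E_X\times\mathcal P(E_Y\times[0,\infty])\times(0,\infty).$$
It prescribes $X_0=x$, $(Y_0,S_0)\sim\mu$ and
$$S_n=S_0+z\sum_{k<n}\beta^kc(X_k,Y_k,A_k),\qquad V_n(e)=\inf_\pi\mathbb E^\pi_e\,U(S_n),\qquad n\le\infty .$$
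Let $\mathcal E_b$ be the set of $e$ for which $z\le1$ and $S_0$ is bounded.

### The information state

Let $Z$ be a Borel space, $(x,a)\in D$ and $m\in\mathcal P(E_Y\times Z)$. Draw $(Y,\zeta)\sim m$ and then $(X',Y')\sim Q(\cdot|x,Y,a)$. Let $\Phi(x,a,m,x')$ be a jointly Borel version of the conditional law of $(Y,\zeta,Y')$ given $X'=x'$ [14, Prop. 7.27]. Put
$$\mathcal K(\cdot|x,a,m)=\text{law of }\big(X',\Phi(x,a,m,X')\big).$$

Now take $Z=[0,\infty]$. Let $\Gamma_c(x,a,z,\sigma)$ be the image of a measure $\sigma$ under $(y,s,y')\mapsto(y',s+zc(x,y,a))$. Define $e_n=(X_n,\mu_n,z_n)$ by $e_0=e$, $z_{n+1}=\beta z_n$ and
$$\mu_{n+1}=\Gamma_c\big(X_n,A_n,z_n,\Phi(X_n,A_n,\mu_n,X_{n+1})\big).$$
When $Q$ has a density, this is the updating operator of [1]. For Borel $v\ge0$ set
$$Lv(e,a)=\int v\big(x',\Gamma_c(x,a,z,\sigma),\beta z\big)\,\mathcal K(dx',d\sigma|x,a,\mu),\qquad Tv(e)=\inf_{a\in D(x)}Lv(e,a).$$
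A *minimizer* of $v$ is a Borel map $f$ with $f(e)\in D(x)$ and $Lv(e,f(e))=Tv(e)$.

Given $H_n$, the action $A_n$ is independent of $(S_0,Y_0,\dots,Y_n)$. By induction, $\mu_n$ is therefore the conditional law of $(Y_n,S_n)$ given $(H_n,A_n)$, under every policy. Hence
$$\mathbb E\,U(S_n)=\mathbb E\,V_0(e_n),\qquad \mathbb E[v(e_{n+1})\mid H_n,A_n]=Lv(e_n,A_n).\tag{1}$$

### Previous results

Bäuerle and Rieder [1, Theorem 3.3 of the arXiv version] prove that on $\mathcal E_b$ the functions $V_n$ are lsc, that $V_n=TV_{n-1}$, and that optimal policies exist. They assume that:

- $Q$ has a bounded continuous density;
- $c$ is continuous, bounded and bounded away from $0$;
- $U$ is continuous and strictly increasing;
- **(D)** if $x_k\to x$ and $a_k\in D(x_k)$, then $(a_k)$ has a limit point in $D(x)$.

Their infinite-horizon Theorems 6.1 and 6.2 also require $\beta<1$ and $U$ concave or convex. The extension to games in [4] keeps the density assumption. Afsardeir et al. [3] treat finite partially observed models, and dispense with concavity or convexity for bounded discounted costs. With complete observation, weak continuity of $Q$ suffices [2].

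The best conditions on $Q$ come from the risk-neutral theory. For $f\in C_b(E_Y)$ define a signed measure on $E_X$ by
$$Q^f(B|x,y,a)=\int_{B\times E_Y}f(y')\,Q(dx',dy'|x,y,a).$$
Feinberg, Kasyanov and Zgurovsky [7] call $Q$ *semi-uniform Feller* if every $Q^f$ is continuous in total variation. Under this condition they solve the risk-neutral problem, with unbounded costs and noncompact action sets. They also give a variant that is only measurable in $x$.

Their condition includes those of [5, 6] and underlies [8]. For continuous $c$ one can append $S_n$ to the hidden state, so it is also the benchmark for the risk-sensitive problem. It forces the law of the observation to be continuous in total variation, and so does not cover [2]. Without continuity assumptions, Yu [9] obtains $\varepsilon$-optimal policies for partially observed risk criteria. I know of no previous necessary and sufficient condition for the theorem of [1].

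## 2. New results

Define
$$\Delta_{f,g}(x,a,y_1,y_2)=\big\|Q^f(\cdot|x,y_1,a)-Q^g(\cdot|x,y_2,a)\big\|.$$
The **pairwise condition (P)** has two parts.

- **(P1)** $Q$ is weakly continuous on $D\times E_Y$.
- **(P2)** $\Delta_{f,g}$ is continuous on $D\times E_Y^2$ for all $f,g\in C_b(E_Y)$.

Condition (P2) never compares observation laws under different actions or different observed states. By Scheffé's lemma, the kernels of [1] are semi-uniform Feller. Semi-uniform Feller kernels satisfy (P2) by the triangle inequality, and (P1) by [7, Lemma 4.2]. If $E_Y$ is a single point, (P) is just weak continuity, as in [2]. Section 8 gives partially observed kernels that satisfy (P) and are not semi-uniform Feller.

Our assumptions on the utility and the cost are as follows.

- **(U)** $U:[0,\infty]\to[0,\infty]$ is nondecreasing, and left-continuous on $(0,\infty]$.
- **(I)** $c:D\times E_Y\to[0,\infty]$ is lsc. Moreover, if $(x_k,y_k)\to(x,y)$, $a_k\in D(x_k)$ and $\sup_kc(x_k,y_k,a_k)<\infty$, then $(a_k)$ has a limit point in $D(x)$.

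Condition (I) is the $\mathbb K$-inf-compactness of [7, 11]. Under (D) it holds for every lsc cost. The utilities of [1] satisfy (U) after adding a constant and setting $U(\infty)=\sup U$.

Write $\mu\preceq\tilde\mu$ if these are the laws of $(Y,S)$ and $(Y,\tilde S)$ for some random variables with $S\le\tilde S$. Let $\mathcal C$ be the class of lsc functions $v$ on $\mathcal E$ that are $\preceq$-nondecreasing in $\mu$ and satisfy $V_0\le v\le U(\infty)$. Since $U$ is lsc, $V_0(e)=\int U(s)\,\mu(dy,ds)$ belongs to $\mathcal C$.

**Theorem 1 (sufficiency).** *Assume (P), (U) and (I), and let $\beta>0$.*

(a) *For $1\le n<\infty$, $V_n=TV_{n-1}\in\mathcal C$, and $V_{n-1}$ has a minimizer $f_n$. The policy $A_k=f_{N-k}(e_k)$ is optimal for horizon $N$.*

(b) *$V_n\uparrow V_\infty$, and $V_\infty$ is the least solution of $v=Tv$ in $\mathcal C$. It has a minimizer $f$, and the policy $A_k=f(e_k)$ is optimal.*

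(c) *Suppose also that $\beta<1$, $c\le\bar c<\infty$, and $U$ is finite and continuous on $[0,\infty)$. Put $\bar b(e)=\int U(s+\frac{z\bar c}{1-\beta})\,d\mu$. On $\mathcal E_b$, the function $V_\infty$ is the only Borel solution of $v=Tv$ with $V_0\le v\le\bar b$. Moreover, $T^nw\to V_\infty$ on $\mathcal E_b$ for every $w\in\mathcal C$ with $w\le\bar b$.*

A converse requires a decision for which information matters: with a single action, $V_n$ is just an expectation. We therefore adjoin a *side bet*. The model $Q^\sharp$ has three extra coordinates:

- an observed clock in $\{0,1\}$, set to $1$ at each transition;
- a hidden variable $\xi\in[0,1]$, redrawn uniformly and independently at each transition;
- an action component $b\in\{0,1\}$.

These may enter the cost, but they do not affect the motion of $(X_n,Y_n)$.

**Theorem 2 (necessity).** *Assume (D) and $0<\beta\le1$. Fix a continuous, strictly increasing $U:[0,\infty)\to\mathbb R$ that is neither affine nor of the form $\alpha+\gamma e^{\tau s}$. The following are equivalent.*

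(i) *$Q$ satisfies (P).*

(ii) *For some, equivalently every, bounded continuous cost, the law of $e_1$ is weakly continuous in $(e_0,A_0)$, for $e_0\in\mathcal E_b$.*

(iii) *In the model $Q^\sharp$, the conclusions of Theorem 1 hold for every lsc cost and every utility satisfying (U).*

(iv) *In the model $Q^\sharp$ with the fixed $U$, for every bounded continuous cost with $\inf c>0$, the function $V_2$ is lsc on $\mathcal E_b$ and is attained by a policy at every point of $\mathcal E_b$.*

So if (P) fails, the conclusion of [1] fails for $Q^\sharp$ at horizon two, with a cost, utility and action sets that satisfy all the assumptions of [1].

Next, call $\rho:\mathcal P([0,\infty])\to[0,\infty]$ a *criterion* if it is lsc and nondecreasing in the stochastic order.

**Theorem 3 (general risk criteria).** *Assume (P) and (D). Fix $X_0$ and the law of $Y_0$, and let $S_0=0$, $z=1$.*

(a) *The set of laws of $(X_n,A_n,Y_n)_{n\ge0}$, over all policies, is weakly compact.*

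(b) *Let $\rho_i$ be criteria and $r_i$ constants. Let $S^i$ be the total of an lsc cost $c_i\ge0$ over a finite or infinite horizon. The problem of minimizing $\rho_0(\operatorname{Law}S^0)$ subject to $\rho_i(\operatorname{Law}S^i)\le r_i$ for all $i\ne0$ has an optimal policy whenever it is feasible.*

(c) *If there are no constraints and $\rho_0$ is quasi-concave, some deterministic policy is optimal.*

For example, let $U$ satisfy (U), and let $g:[0,1]\to[0,1]$ be nondecreasing and left-continuous with $g(0)=0$. Then $\rho(\nu)=\int_0^\infty g(\nu\{U>t\})\,dt$ is a criterion, by the portmanteau theorem and Fatou's lemma. This covers rank-dependent utility, Value-at-Risk, Average Value-at-Risk and spectral risk measures. The last three are quasi-concave in $\nu$.

Section 7 extends Theorem 1 to models that are only measurable in $x$.

**Standard tools.** We use the following three facts.

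- Skorokhod's representation theorem holds on separable metric spaces [15, Theorem 11.7.2].
- A weakly convergent sequence of finite measures on a Borel space is tight (Le Cam) [15, Theorem 11.5.3].
- A Borel set with compact sections has a Borel projection and a Borel selector on that projection (Arsenin–Kunugui) [16, Theorem 18.18].

## 3. Continuity of the posterior

The first lemma passes from pairs of measures to finite families. It is an asymptotic analogue of the Halmos–Savage principle that pairwise sufficiency implies sufficiency in dominated models [12].

**Lemma 4.** *Let $\alpha^1_n,\dots,\alpha^k_n$, $n\le\infty$, be finite positive measures on a Borel space $E$. Suppose that $\alpha_n^i\to\alpha^i_\infty$ weakly and*
$$\|\alpha^i_n-t\alpha^j_n\|\to\|\alpha^i_\infty-t\alpha^j_\infty\|\quad\text{for all }i,j\text{ and }t\ge0 .$$
*Put $\lambda_n=\sum_i\alpha_n^i$ and $p_n=(d\alpha_n^i/d\lambda_n)_i$, with values in the simplex $\Sigma$. Let $\Lambda_n$ be the image of $\lambda_n$ under $x\mapsto(x,p_n(x))$. Then $\Lambda_n\to\Lambda_\infty$ weakly. In particular, $\|\sum_it_i\alpha^i_n\|\to\|\sum_it_i\alpha^i_\infty\|$ for all real $t_i$.*

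*Proof.* The $\lambda_n$ converge and $\Sigma$ is compact, so $(\Lambda_n)$ is bounded and tight. Let $\Lambda=\lambda_\infty(dx)\kappa_x(dp)$ be a subsequential limit. Testing with $\varphi(x)p^i$, $\varphi\in C_b(E)$, shows that $\kappa_x$ has mean $p_\infty(x)$ for almost every $x$. By Jensen's inequality,
$$\int|p^i-tp^j|\,\kappa_x(dp)\ \ge\ |p_\infty^i(x)-tp_\infty^j(x)|.\tag{2}$$
The $\lambda_\infty$-integrals of the two sides are $\lim_n\|\alpha_n^i-t\alpha_n^j\|$ and $\|\alpha_\infty^i-t\alpha_\infty^j\|$, which are equal. So, outside a single null set, (2) is an equality for all $i,j$ and all rational $t\ge0$. By continuity it is then an equality for all $t\ge0$.

Fix such an $x$, write $\bar p=p_\infty(x)$, and choose $j$ with $\bar p^j>0$. Taking $t=\bar p^i/\bar p^j$ for each $i$ gives $p=(p^j/\bar p^j)\,\bar p$ for $\kappa_x$-almost every $p$. Both vectors lie in $\Sigma$, so $p=\bar p$. Hence $\Lambda=\Lambda_\infty$.

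For the last assertion, test with $|\sum_it_ip^i|$. ∎

The next result says that (P) gives continuity in Hellwig's topology of information [13], whatever hidden variable is carried along with $Y$.

**Proposition 5.** *Under (P), $\mathcal K$ is weakly continuous on $D\times\mathcal P(E_Y\times Z)$ for every Borel space $Z$.*

*Proof.* Let $(x_n,a_n,m_n)\to(x_\infty,a_\infty,m_\infty)$. Choose $W_n=(Y_n,\zeta_n)\sim m_n$ with $W_n\to W_\infty$ almost surely. Abbreviate $Q^f_n(y)=Q^f(\cdot|x_n,y,a_n)$ and $\Phi_n(x')=\Phi(x_n,a_n,m_n,x')$.

Let $\mathcal H$ be the vector space of finite sums $h(w,y')=\sum_ju_j(w)f_j(y')$ with $u_j,f_j$ bounded and continuous. We may always take $0\le f_j\le1$. Put
$$\nu_n^h=\mathbb E\sum_ju_j(W_n)\,Q_n^{f_j}(Y_n).$$
Then $\nu_n^1$ is the law of $X'$, and $\nu_n^h$ has density $x'\mapsto\int h\,d\Phi_n(x')$ with respect to it. By (P1) and dominated convergence, $\nu_n^h\to\nu_\infty^h$ weakly.

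*Step 1: $\|\nu^h_n\|\to\|\nu^h_\infty\|$ for every $h\in\mathcal H$.* Let $\hat Y$ be an $E_Y$-valued random variable with finitely many values, and put
$$\hat\nu_n=\mathbb E\sum_ju_j(W_\infty)\,Q_n^{f_j}(\hat Y).$$
This is a linear combination of finitely many positive measures $Q_n^{f_j}(y)$, with coefficients independent of $n$. These measures converge weakly by (P1). Also
$$\|Q_n^{f_j}(y)-tQ_n^{f_l}(\tilde y)\|=\Delta_{f_j,tf_l}(x_n,a_n,y,\tilde y),$$
which converges to its value at $n=\infty$ by (P2). Lemma 4 gives $\|\hat\nu_n\|\to\|\hat\nu_\infty\|$.

For $n\le\infty$ we have
$$\|\nu_n^h-\hat\nu_n\|\le\varepsilon_n:=\sum_j\Big(\mathbb E|u_j(W_n)-u_j(W_\infty)|+\sup|u_j|\;\mathbb E\,\Delta_{f_j,f_j}(x_n,a_n,Y_n,\hat Y)\Big).$$
By (P2) and dominated convergence, $\varepsilon_n\to\varepsilon_\infty$. Therefore
$$\limsup_n\big|\,\|\nu_n^h\|-\|\nu_\infty^h\|\,\big|\le2\varepsilon_\infty .$$
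Since $E_Y$ is separable, we can let $\hat Y\to Y_\infty$ pointwise. Then $\varepsilon_\infty\to0$, because $\Delta_{f,f}$ is bounded, continuous and zero when $y_1=y_2$.

*Step 2.* Embed $E_Y$ and $Z$ in the Hilbert cube, and let $h_1,h_2,\dots$ enumerate the monomials in the coordinates of $(y,\zeta,y')$. They lie in $\mathcal H$ and take values in $[0,1]$. By the Stone–Weierstrass theorem, $\sigma\mapsto(\int h_i\,d\sigma)_i$ embeds $\mathcal P(E_Y\times Z\times E_Y)$ homeomorphically in $[0,1]^{\mathbb N}$.

Fix $k$. Apply Lemma 4 to the positive measures $\alpha_n^i=\nu_n^{h_i}/k$, $1\le i\le k$, together with $\alpha_n^0=\nu_n^1-\sum_{i=1}^k\alpha^i_n$. Its hypotheses hold by Step 1 and linearity in $h$. Thus the laws of
$$\Big(X',\int h_1\,d\Phi_n(X'),\dots,\int h_k\,d\Phi_n(X')\Big),\qquad X'\sim\nu_n^1,$$
converge to the corresponding law for $n=\infty$. Since $k$ is arbitrary, we obtain convergence in law in $E_X\times[0,1]^{\mathbb N}$. All these laws, including the limit, are carried by the embedded subspace, so they converge there as well. ∎

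## 4. Proof of Theorem 1

For discontinuous $c$, the information-state kernel need not be weakly continuous. Monotonicity in the accumulated cost compensates for this, as in the fully observed theory [2]. The compactness argument follows [11].

**Lemma 6.** *Let $v\in\mathcal C$. Then $Lv$ is lsc and $\preceq$-nondecreasing, and $V_0\le LV_0\le Lv\le U(\infty)$. If $e^k=(x^k,\mu^k,z^k)\to e$, $a^k\in D(x^k)$ and $\limsup_kLV_0(e^k,a^k)<U(\infty)$, then $(a^k)$ has a limit point in $D(x)$.*

*Proof.* Choose bounded continuous $c_j$ with $0\le c_j\uparrow c$. Each $\Gamma_{c_j}$ is continuous, $\Gamma_{c_j}\preceq\Gamma_c$, and $\Gamma_{c_j}\to\Gamma_c$ pointwise. Since $v$ is monotone and lsc,
$$F(x,a,z,x',\sigma):=v\big(x',\Gamma_c(x,a,z,\sigma),\beta z\big)=\sup_jv\big(x',\Gamma_{c_j}(x,a,z,\sigma),\beta z\big).$$
So $F$ is lsc. By Proposition 5 and the portmanteau theorem, $Lv$ is lsc.

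Let $\mu\preceq\tilde\mu$ be realized by $(Y,S,\tilde S)$, and draw $(X',Y')\sim Q(\cdot|x,Y,a)$. Conditioning $(Y,S,\tilde S,Y')$ on $X'$ shows that the two updated measures are almost surely ordered by $\preceq$. Hence $Lv$ is monotone. The stated bounds follow from
$$LV_0(e,a)=\int U\big(s+zc(x,y,a)\big)\,\mu(dy,ds).$$

Finally, choose $(Y^k,S^k)\sim\mu^k$ converging almost surely. If $(a^k)$ has no limit point in $D(x)$, then (I) forces $c(x^k,Y^k,a^k)\to\infty$ almost surely. Fatou's lemma and left-continuity at $\infty$ then give $\liminf_kLV_0(e^k,a^k)\ge U(\infty)$. ∎

**Lemma 7.** *$T$ maps $\mathcal C$ into $\mathcal C$, and every $v\in\mathcal C$ has a minimizer. If $v_k\in\mathcal C$ and $v_k\uparrow v$, then $v\in\mathcal C$ and $Tv_k\uparrow Tv$.*

*Proof.* Clearly $\mathcal C$ is closed under increasing limits. Let $v_k\uparrow v$ in $\mathcal C$ and $e^k\to e$. We claim that
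$$Lv(e,a)\le\ell:=\liminf_kTv_k(e^k)\quad\text{for some }a\in D(x).\tag{3}$$
If $\ell=U(\infty)$, any $a$ will do. Otherwise, pass to a subsequence and choose $a^k$ with $Lv_k(e^k,a^k)\to\ell$. By Lemma 6 we may assume $a^k\to a\in D(x)$. For each $j$,
$$Lv_j(e,a)\le\liminf_kLv_j(e^k,a^k)\le\ell .$$
Monotone convergence in $j$ proves (3).

We use (3) in three ways.

- With $v_k=v$ and $e^k=e$, it shows that the infimum $Tv(e)$ is attained.
- With $v_k=v$, it shows that $Tv$ is lsc. Thus $Tv\in\mathcal C$ by Lemma 6.
- With $e^k=e$, it shows that $Tv_k\uparrow Tv$.

By Lemma 6, the Borel set $\{(e,a):Lv(e,a)=Tv(e)<U(\infty)\}$ has compact sections. It therefore has a Borel selector on $\{Tv<U(\infty)\}$. Elsewhere every feasible action is minimizing, and we use any Borel selector of $D$. ∎

*Proof of Theorem 1.* (a) Put $w_n=T^nV_0\in\mathcal C$, and let $f_n$ be a minimizer of $w_{n-1}$. By (1), under every policy and for $k<N$,
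$$\mathbb E\,w_{N-k-1}(e_{k+1})=\mathbb E\,Lw_{N-k-1}(e_k,A_k)\ge\mathbb E\,w_{N-k}(e_k),$$
with equality if $A_k=f_{N-k}(e_k)$. Hence $\mathbb E\,U(S_N)\ge w_N(e)$, with equality for the stated policy.

(b) Since $TV_0\ge V_0$, the $V_n$ increase to some $w\in\mathcal C$. Lemma 7 gives $Tw=w$, and $S_n\le S_\infty$ gives $w\le V_\infty$. Let $f$ be a minimizer of $w$. Under the policy $A_k=f(e_k)$, (1) yields
$$\mathbb E^fU(S_n)=\mathbb E^fV_0(e_n)\le\mathbb E^fw(e_n)=w(e).$$
By left-continuity, $U(S_n)\uparrow U(S_\infty)$, so $\mathbb E^fU(S_\infty)\le w(e)$. Thus $w=V_\infty$ and the policy is optimal. Any fixed point $v\in\mathcal C$ satisfies $v=T^nv\ge V_n$ for all $n$, so $v\ge V_\infty$.

(c) The process $e_n$ stays in $\mathcal E_b$ almost surely. For $w$ as in the statement,
$$V_n(e)\le T^nw(e)\le\mathbb E^f\,\bar b(e_n)=\mathbb E^f\,U\Big(S_n+\frac{z\beta^n\bar c}{1-\beta}\Big).$$
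Both ends tend to $V_\infty(e)$, the right end by dominated convergence. The same inequalities hold for a Borel fixed point between $V_0$ and $\bar b$, which proves uniqueness. ∎

## 5. Proof of Theorem 2

**(i)⇒(ii), for every bounded continuous $c$.** Combine Proposition 5 with the continuity of $\Gamma_c$.

**(ii), for one such $c$, implies (i).** Let $c\le\bar c$ and take $z=1$. For $\mu=\delta_{(y,0)}$ and $h\in C_b(E_X\times E_Y)$,
$$\int h\,dQ(\cdot|x,y,a)=\mathbb E\int h(X_1,y')\,\mu_1(dy',ds').$$
This gives (P1).

Next take $\mu=\frac12\delta_{(y_1,0)}+\frac12\delta_{(y_2,\bar c+1)}$. Let $\chi$ be continuous, equal to $1$ on $[0,\bar c]$ and to $0$ on $[\bar c+1,\infty]$. Put
$$h(y',s')=2\chi(s')f(y')-2(1-\chi(s'))g(y').$$
Then $\mathbb E[h(Y_1,S_1);X_1\in B]=Q^f(B|x,y_1,a)-Q^g(B|x,y_2,a)$. Hence $\Delta_{f,g}=\mathbb E|\int h\,d\mu_1|$, and (P2) follows.

**(i)⇒(iii)⇒(iv).** We have $(Q^\sharp)^f=Q^{\bar f}\otimes\delta_1$, where $\bar f(y)=\int_0^1f(y,\xi)\,d\xi$. So $Q^\sharp$ inherits (P), and its action sets inherit (D). Theorem 1 gives (iii), and (iv) is a special case.

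**(iv)⇒(i).** The idea is that two different accumulated costs give two different attitudes to risk. We use this to encode an arbitrary test between two hidden states as a bet. Normalize $U(0)=0$.

*Step 1. There are $s_1,s_2>0$ and a compact interval $J\subset(0,\infty)$ on which $1$, $U(s_1+\cdot)$ and $U(s_2+\cdot)$ are linearly independent.*

This is the classical characterization of constant risk aversion; we include the argument. If the claim fails, every $3\times3$ determinant of values of these functions vanishes. By continuity, the determinants also vanish for $s_1=0$ and arguments in $[0,\infty)$. Since $1$ and $U$ are independent, there is a function $\alpha$ with
$$U(s+r)=U(s)+\alpha(s)U(r)\qquad(s,r\ge0).$$
Symmetry in $s$ and $r$ gives $\alpha=1+kU$ for a constant $k$. If $k=0$, then $U$ is additive, hence linear. Otherwise $1+kU$ turns sums into products, hence is exponential. Both cases are excluded.

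*Step 2: the bet.* By Step 1 there are continuous $\psi_1,\psi_2$ on $J$ with
$$\int_J\psi_j(r)\,dr=0,\qquad\int_JU(s_i+r)\psi_j(r)\,dr=\mathbf 1_{\{i=j\}}.$$
Take arbitrary $h_{i,b}\in C_b(E_X\times E_Y)$, for $i\in\{1,2\}$ and $b\in\{0,1\}$. For small $\varepsilon>0$ and all $(x,y,b)$, the function
$$r\mapsto|J|^{-1}+\varepsilon\sum_ih_{i,b}(x,y)\psi_i(r)$$
is a probability density on $J$ bounded below by $(2|J|)^{-1}$. Its quantile function $G(x,y,b,\xi)\in J$ is therefore jointly continuous. With $u_i=|J|^{-1}\int_JU(s_i+r)\,dr$, we have
$$\int_0^1U\big(s_i+G(x,y,b,\xi)\big)\,d\xi=u_i+\varepsilon h_{i,b}(x,y).\tag{4}$$

Put $\eta=\min(s_1,s_2)$. Let the cost be $G/\beta$ at clock $1$ and $\eta+\varphi(a)$ at clock $0$, where the bounded continuous function $\varphi\ge0$ will be chosen below. This cost is admissible in (iv).

For $\theta=(x,y_1,y_2)$ define an initial condition $e_\theta$ as follows. The observed state is $x$, the clock and $\xi$ are $0$, and $z=1$. The pair $(Y_0,S_0)$ equals $(y_i,s_i-\eta)$ with probability $\frac12$ for each $i$. The map $\theta\mapsto e_\theta$ is continuous, and
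$$V_2(e_\theta)=\inf_{a\in D(x)}w(\theta,a,\varphi(a)),\tag{5}$$
where
$$w(\theta,a,r)=\inf_q\frac12\sum_{i,b}\int\!\!\int_0^1q(b|x')\,U\big(s_i+r+G(x',y',b,\xi)\big)\,d\xi\;Q(dx',dy'|x,y_i,a)$$
and $q$ runs over kernels from $E_X$ to $\{0,1\}$. If the infimum in (5) is not attained, conditioning on the first action shows that no policy is optimal, even a randomized one.

By (4), $w(\theta,a,0)=\frac12\big(u_1+u_2+\varepsilon R(\theta,a)\big)$, where
$$R(\theta,a)=\inf_q\sum_{i,b}\int q(b|x')\,h_{i,b}(x',y')\,Q(dx',dy'|x,y_i,a).$$

*Step 3: $R$ is lsc.* Put $M=\max(s_1,s_2)+\max J$. Let $\underline\omega(r)$ and $\overline\omega(r)$ be the minimum and maximum of $U(s+r)-U(s)$ over $s\in[0,M]$. Then $\underline\omega$ is nondecreasing, $\underline\omega(r)>0$ for $r>0$, and $\overline\omega(r)\to0$ as $r\to0$. Moreover,
$$\underline\omega(r)\le w(\theta,a,r)-w(\theta,a,0)\le\overline\omega(r).\tag{6}$$

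Suppose $R$ is not lsc. Then there are feasible points $(\theta_n,a_n)\to(\theta,a^*)$ with
$$w(\theta_n,a_n,0)\to\ell<w(\theta,a^*,0).$$
With $d$ the metric of $A$, define
$$\ell^*=\lim_{t\downarrow0}\ \inf\{w(\theta,a,0):a\in D(x),\ d(a,a^*)\le t\}.$$
Then $\ell^*\le w(\theta,a^*,0)\le U(M)$. Choose $t_k$ strictly decreasing to $0$ such that
$$w(\theta,a,0)>\ell^*-\underline\omega(1/k)\quad\text{whenever }a\in D(x),\ d(a,a^*)\le t_k .$$
Let $\varphi(a)=\varphi_0(d(a,a^*))$. Here $\varphi_0$ is continuous and nondecreasing, with $\varphi_0(0)=0$, $\varphi_0(t_{k+1})=1/k$ for $k\ge1$, and $\varphi_0=M+1$ on $[t_1,\infty)$. Then
$$w(\theta,a,\varphi(a))>\ell^*\quad\text{for all }a\in D(x)\setminus\{a^*\}.\tag{7}$$
For $t_{k+1}\le d(a,a^*)\le t_k$, this follows from (6). For $d(a,a^*)\ge t_1$, the left side is at least $U(M+1)$.

By the definition of $\ell^*$, there are $a'_k\to a^*$ in $D(x)$ with $w(\theta,a'_k,0)\to\ell^*$. Together with (5)–(7), this gives $V_2(e_\theta)=\ell^*$. Lower semicontinuity of $V_2$ and (6) now give
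$$\ell^*\le\liminf_nV_2(e_{\theta_n})\le\lim_nw(\theta_n,a_n,\varphi(a_n))=\ell<w(\theta,a^*,0).$$
So $a^*$ does not attain the infimum in (5). By (7), no other action does. This contradicts (iv).

*Step 4.* Take $h_{1,0}=h_{1,1}=\pm h$ and $h_{2,0}=h_{2,1}=0$. Step 3 shows that $\pm\int h\,dQ$ are both lsc, which is (P1).

Next take $h_{1,b}=(-1)^bf(y')$ and $h_{2,b}=-(-1)^bg(y')$. Then $R=-\Delta_{f,g}$, so $\Delta_{f,g}$ is upper semicontinuous. It is also lsc by (P1), because the total variation norm is a supremum of integrals of bounded continuous functions. This proves (P2). ∎

## 6. Proof of Theorem 3

(a) We apply Schäl's compactness scheme [10] to the posterior of the whole hidden path. Let $\sigma_n$ be the conditional law of $(Y_0,\dots,Y_n)$ given $H_n$. Up to the order of coordinates, it is computed by $\sigma_{n+1}=\Phi(X_n,A_n,\sigma_n,X_{n+1})$, with $Z=E_Y^n$. Thus $\sigma_n$ is a Borel function of $H_n$ that does not depend on the policy. Given $(H_n,A_n)$, the pair $(X_{n+1},\sigma_{n+1})$ has law $\mathcal K(\cdot|X_n,A_n,\sigma_n)$.

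Let $(\pi^k)$ be a sequence of policies. We construct a limit policy $\pi$ inductively. Suppose that $\pi_0,\dots,\pi_{n-1}$ are defined and that, along a subsequence, the laws of $(H_n,\sigma_n)$ under $\pi^k$ converge to the law under $\pi$. This is trivial for $n=0$.

These laws are tight. By (D), adjoining all feasible actions to a compact set of pairs $(H_n,\sigma_n)$ gives a compact set. So the laws of $(H_n,\sigma_n,A_n)$ are tight on the space of feasible triples, and they converge along a further subsequence.

Let $\pi_n$ be the conditional law of $A_n$ given $H_n$ in the limit, modified on a null set to be feasible everywhere. The $(H_n,\sigma_n)$-marginal of the limit is the law under $\pi$, so $\sigma_n$ is still the same function of $H_n$. The limit is therefore the law of $(H_n,\sigma_n,A_n)$ under $\pi$. By Proposition 5, the laws of $(H_{n+1},\sigma_{n+1})$ now converge to the law under $\pi$. This completes the induction.

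Take a diagonal subsequence. For bounded continuous $h$,
$$\mathbb E\,h(H_n,A_n,Y_0,\dots,Y_n)=\mathbb E\int h(H_n,A_n,\cdot)\,d\sigma_n ,$$
and the inner integral is bounded and continuous in $(H_n,\sigma_n,A_n)$. So all finite-dimensional laws converge. This is weak convergence on $(D\times E_Y)^{\mathbb N}$.

(b) Each $S^i$ is nonnegative and lsc on the path space. It is therefore an increasing limit of bounded continuous functions $S^{i,j}\ge0$. Monotonicity and lower semicontinuity of $\rho_i$ give
$$\rho_i(\operatorname{Law}S^i)=\sup_j\rho_i(\operatorname{Law}S^{i,j}).$$
This is an lsc function of the path law. So the feasible laws form a compact set, on which the objective attains its minimum.

(c) Let $\nu$ be the law of $S^0$ under an optimal policy, and put $r=\rho_0(\nu)$. Realize the randomizations of the policy by independent uniform variables, and condition on them. This writes $\nu$ as a mixture of laws of $S^0$ under deterministic policies.

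If none of these policies is optimal, the mixing measure is carried by the open convex set $O=\{\rho_0>r\}$. Cover $O$ by countably many closed bounded-Lipschitz balls contained in $O$. Each is compact and convex. Partitioning $O$ accordingly, we get $\nu=\sum_jt_j\nu_j$ with $\nu_j\in O$, $t_j>0$ and $\sum_jt_j=1$.

For large $k$, the normalization of $t_1\nu_1+\sum_{j>k}t_j\nu_j$ is close to $\nu_1$, so it lies in $O$. Then $\nu$ is a finite convex combination of points of $O$. Hence $\nu\in O$, contradicting $\rho_0(\nu)=r$. ∎

## 7. Measurable dependence on the observed state

The following variant covers kernels that are semi-uniform Feller only for each fixed $x$.

**Theorem 8.** *Let $Q$ and $c$ be Borel, and assume (U). Suppose that, for each fixed $x$, conditions (P) and (I) hold in the remaining variables, and $Q(B\times E_Y|x,y,a)$ is continuous in $(y,a)$ for every Borel $B$. Then Theorem 1 holds with "lsc" in the definition of $\mathcal C$ replaced by "Borel, and lsc in $(\mu,z)$ for each $x$".*

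*Proof.* Run Sections 3 and 4 along sequences with constant $x$. Two points need a new argument.

First, the function $F$ in Lemma 6 is now Borel, and lsc only in $u=(a,z,\sigma)$. Let $(\mu^k,z^k,a^k)$ converge. The laws $\lambda_k$ of $X'$ converge setwise, by Skorokhod's theorem and dominated convergence. By the Vitali–Hahn–Saks theorem, they and their limit are uniformly absolutely continuous with respect to $\lambda=\sum_k2^{-k}\lambda_k$.

The function $F$ is the increasing limit of
$$F_j(x',u)=\min\Big\{j,\ \inf_{u'}\big[F(x',u')+j\,d(u,u')\big]\Big\}.$$
Each $F_j$ is $j$-Lipschitz in $u$. It is universally measurable in $x'$, because projections of Borel sets are analytic.

Apply Lusin's theorem for $\lambda$ to countably many dense values of $u$. This gives a compact set $C$ such that $F_j$ is jointly continuous on $\{x'\in C\}$, and $C^c$ has arbitrarily small measure under all the $\lambda_k$ and their limit. Extend this restriction continuously with values in $[0,j]$. Proposition 5 then shows that the integrals of $F_j$ converge along the sequence. Letting $j\to\infty$ shows that $Lv$ is lsc in $(\mu,z,a)$.

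Second, $Tv$ must be Borel. For $r<U(\infty)$, the set $\{Tv\le r\}$ is the projection of the Borel set $\{Lv\le r\}$, since the infimum is attained. The latter set has compact sections, so its projection is Borel. ∎

## 8. Examples

**Example 1: (P) is strictly weaker than semi-uniform Feller.** Let a hidden rate $y>0$ evolve by any weakly continuous controlled kernel. Let $\Xi$ be Poisson$(y)$, conditionally independent of $Y'$.

*Controlled sensor precision.* Let $X'=\Xi+aN$, with $a\in[0,1]$ and $N$ an independent standard normal variable. Condition (P1) is clear. We have
$$\Delta_{f,g}=\Big\|\sum_k\gamma_k\,\mathcal N(k,a^2)\Big\|,$$
where $\gamma\in\ell^1$ depends continuously on $(a,y_1,y_2)$. This norm is 1-Lipschitz in $\gamma$. For finitely supported $\gamma$ it is continuous in $a$, including at $a=0$, where the Gaussians separate. So (P2) holds. But the law of $X'$ is discrete for $a=0$ and has a Lebesgue density for $a>0$. Thus $Q$ is not semi-uniform Feller, even for fixed $x$.

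*Inventory.* Let $X'=x+a-\Xi$, with a real order quantity $a$. Translations preserve total variation, so (P) holds. Distinct nearby orders give mutually singular laws of $X'$, so again $Q$ is not semi-uniform Feller.

**Example 2: a weakly continuous filter is not enough.** Let $E_X=E_Y=A=[0,1]$ and $X'=Y'=aY$. The ordinary posterior of $Y'$ is $\delta_{X'}$. So the risk-neutral belief kernel is weakly continuous, for both $Q$ and $Q^\sharp$.

However, $\Delta_{1,1}(x,a,0,1)=2\cdot\mathbf 1_{\{a>0\}}$. Step 3 of Section 5 applies with $\theta_n$ constant, and then $\ell^*\le\ell$ holds without any assumption on $V_2$. For every utility in Theorem 2, we obtain a bounded continuous cost for $Q^\sharp$ with no optimal policy.

**Example 3: affine and exponential utilities must be excluded from Theorem 2.** Let $E_X=E_Y=[0,1]$, let $A$ be a single point, and put $X'=Y$, $Y'=0$. Then $\Delta_{1,1}=2\cdot\mathbf 1_{\{y_1\ne y_2\}}$, so (P) fails.

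For affine or exponential $U$, the best bet at time $1$ does not depend on the law of $S_1$. Its certainty equivalent $m(X_1,z)$ is continuous. Thus $V_2$ is the minimum, over the two initial bets, of $\int U(s+zc+m(y,z))\,d\mu$. So (iv) holds.

**Example 4: left-continuity in (U) is needed.** Suppose $U(t-)<U(t)<\infty$ for some $0<t<\infty$. Let $Y_0$ be uniform on $[0,1]$ and $A=\{0\}\cup\{1/n:n\ge1\}$. Put
$$c(y,0)=t,\qquad c(y,1/n)=t-\varepsilon_n(y-1/n)^+ .$$
If $\varepsilon_n>0$ decreases to $0$ fast enough, then $c$ is positive and continuous, and $\mathbb E\,U(c(Y_0,a))>U(t-)$ for every $a$. These values tend to $U(t-)$ along $a=1/n$. So the one-stage infimum is not attained.

## References

1. N. Bäuerle, U. Rieder, Partially observable risk-sensitive Markov decision processes, *Math. Oper. Res.* 42 (2017), 1180–1196; arXiv:1504.03530.
2. N. Bäuerle, U. Rieder, More risk-sensitive Markov decision processes, *Math. Oper. Res.* 39 (2014), 105–120.
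3. A. Afsardeir, A. Kapetanis, V. Laschos, K. Obermayer, Risk-sensitive partially observable Markov decision processes as fully observable multivariate utility optimization problems, arXiv:1808.04478.
4. A. Bhabak, S. Saha, Partially observable discrete-time discounted Markov games with general utility, arXiv:2211.07888.
5. E. A. Feinberg, P. O. Kasyanov, M. Z. Zgurovsky, Partially observable total-cost Markov decision processes with weakly continuous transition probabilities, *Math. Oper. Res.* 41 (2016), 656–681.
6. A. D. Kara, N. Saldi, S. Yüksel, Weak Feller property of non-linear filters, *Systems Control Lett.* 134 (2019); arXiv:1812.05509.
7. E. A. Feinberg, P. O. Kasyanov, M. Z. Zgurovsky, Markov decision processes with incomplete information and semi-uniform Feller transition probabilities, *SIAM J. Control Optim.* 60 (2022); arXiv:2108.09232.
8. E. A. Feinberg, S. Ishizawa, P. O. Kasyanov, D. N. Kraemer, Continuity of filters for discrete-time control problems defined by explicit equations, arXiv:2311.12184.
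9. H. Yu, On strategic measures and optimality properties in discrete-time stochastic control with universally measurable policies, arXiv:2206.06492.
10. M. Schäl, On dynamic programming: compactness of the space of policies, *Stochastic Process. Appl.* 3 (1975).
11. E. A. Feinberg, P. O. Kasyanov, N. V. Zadoianchuk, Average cost Markov decision processes with weakly continuous transition probabilities, *Math. Oper. Res.* 37 (2012).
12. P. R. Halmos, L. J. Savage, Application of the Radon–Nikodym theorem to the theory of sufficient statistics, *Ann. Math. Statist.* 20 (1949).
13. M. F. Hellwig, Sequential decisions under uncertainty and the maximum theorem, *J. Math. Econom.* 25 (1996). See also M. Barbie, A. Gupta, arXiv:1402.6364.
14. D. P. Bertsekas, S. E. Shreve, *Stochastic Optimal Control: The Discrete-Time Case*, Academic Press, 1978.
15. R. M. Dudley, *Real Analysis and Probability*, Cambridge University Press, 2002.
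16. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
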